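\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{preuve}{\noindent\emph{Proof.}}{\hfill$\blacksquare$\medskip}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\II}{\mathbb I}
\newcommand{\sa}{\mathcal S(\A)}

\begin{document}

\title{Connes' distance on the Moyal plane by plane waves:\\
translation isometries and Pythagoras equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
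Martinetti and Tomassini proved that translating an arbitrary state of the
Moyal plane by a vector $\kappa$ moves it by exactly $\abs{\kappa}$ in Connes'
spectral distance. We give a short proof of this theorem. Instead of
regularizing an unbounded coordinate operator, we test the states on wave
packets of long wavelength. Plane waves act as unitaries, so the Lipschitz norm
of a packet is controlled by the triangle inequality. All states, pure or
mixed, with or without finite moments, are treated at once, and the argument is
the same in every even dimension. We also give a brief derivation of Pythagoras
equality on the double Moyal plane.
\end{abstract}

\tableofcontents

\section{Introduction}

The Moyal plane originates in the phase space formulation of quantum mechanics
\cite{Groenewold,Moyal}. It has become a standard test case for the metric side
of noncommutative geometry, because its algebra is noncommutative and infinite
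dimensional, and yet some distances can be computed exactly. This note is about
one such computation, which applies to every state, and aims at showing how
little is needed to carry it out.

Let $(\A,\HH,D)$ be a spectral triple \cite{Connes94}, so that in particular
$\A$ is an involutive algebra represented by $\pi$ on a Hilbert space $\HH$,
and $D$ is a selfadjoint operator having bounded commutators with $\pi(\A)$.
The \emph{spectral distance} \cite{Connes89} between two states of $\A$ is
\begin{equation}
\label{distance}
d_D(\varphi,\tilde\varphi)\doteq
\sup\left\{\abs{\varphi(a)-\tilde\varphi(a)}\;:\;a\in\A,\ L(a)\leq 1\right\},
\qquad L(a)\doteq\norm{[D,\pi(a)]}.
\end{equation}
On Euclidean space this is the Monge-Kantorovich distance between probability
measures, and a measure lies at distance $\abs{\kappa}$ from its translate by
$\kappa$ \cite[Prop.~3.2]{DM10}.

The spectral triple of the Moyal plane was constructed in \cite{GGISV}, and the
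distance between eigenstates of the harmonic oscillator was found in
\cite{CDMW}. Martinetti and Tomassini then showed \cite[Theorem~3.7]{MT} that
the commutative formula survives the deformation: for \emph{every} state
$\varphi$ and every $\kappa\in\R^2$, the translate $\varphi_\kappa$ satisfies
\begin{equation}
\label{mainintro}
d_D(\varphi,\varphi_\kappa)=\abs{\kappa}.
\end{equation}
From this they deduced a Pythagoras equality for the product of the Moyal plane
with a two-point space \cite[Theorem~5.6]{MT}.

The difficult half of \eqref{mainintro} is the lower bound. The natural test
element is the coordinate along $\kappa$, but it is unbounded and need not have
an expectation value in $\varphi$. In \cite{MT} it is damped by an exponential
of the number operator. The commutator with $D$ is then estimated by Schur's
test in the oscillator basis, through a case analysis, and the damping is
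removed in three stages: Schwartz vectors, pure states, mixed states. D'Andrea,
Lizzi and Martinetti gave a shorter proof \cite[\S4.1]{DLM}, written in terms of
infinite matrices, whose test elements are again built from a damped
annihilation operator. For coherent states there are also proofs by Berezin
quantization \cite{DLMcut} and by finite dimensional projections \cite{DKCS}.
\medskip

We use another family of test elements. The plane wave $e^{ip\cdot x}$ acts by
Moyal multiplication as a unitary, its commutator with $D$ has norm $\abs{p}$,
and a translation multiplies it by a phase. Let $\chi_\varphi(p)$ be its
expectation value in $\varphi$. These three facts suggest that
\begin{equation}
\label{idea}
d_D(\varphi,\varphi_\kappa)\;\geq\;
\frac{\abs{e^{ip\cdot\kappa}-1}}{\abs{p}}\;\abs{\chi_\varphi(p)},
\end{equation}
and the right hand side tends to $\abs{\kappa}$ when $p\to0$ along $\kappa$. To
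prove \eqref{idea} it suffices to average the plane waves over a small ball
around $p$. The average is a Schwartz function, and its Lipschitz norm is
bounded by the triangle inequality. This gives theorem \ref{theomain}, which is
\eqref{mainintro} on $\R^{2N}$ for any $N$, with no oscillator basis, no
unbounded multiplier and no reduction to special states.

The ingredients are classical. The function $\chi_\varphi$ is the quantum
characteristic function, already used by Moyal \cite{Moyal}. For probability
measures, the supremum over $p$ of the quotient in proposition \ref{lower} is
one of the Fourier metrics of Gabetta, Toscani and Wennberg \cite{GTW}, and it
is well known to be dominated by the Monge-Kantorovich distance (see e.g.\ the
computation in \cite[\S3.1]{ACGTV}). What is new here, as far as we know, is the
use of this inequality on the Moyal plane to obtain \eqref{mainintro}. For the
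easy upper bound we integrate along the orbit, as in \cite{MT}.
\medskip

Section \ref{secmoyal} rewrites the Moyal plane and its states in Fourier
variables. Section \ref{secdistance} proves \eqref{mainintro} and then exhibits
an optimal element. Section \ref{secpyth}, which is not needed for the main
theorem, recovers Pythagoras equality.
\medskip

\noindent{\bf Notations and terminology:}
We work on $\R^{2N}$, the plane being the case $N=1$, with Euclidean product
$k\cdot x$ and norm $\abs{x}$. Integrals without bounds are over $\R^{2N}$, and
repeated indices are summed. The Fourier transform on the Schwartz space
$S(\R^{2N})$ is normalized by
\[
f(x)=\int\hat f(k)\,e^{ik\cdot x}\,dk .
\]
A state of $\A$ means a state of its $C^*$-closure $\bar\A$, and $\sa$ is the
set of states. We call $\{a\in\A: L(a)\leq1\}$ the Lipschitz ball. The identity
operator is $\II$.

\section{Moyal plane}
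\label{secmoyal}

\subsection{Spectral triple and plane waves}

Fix $\theta>0$. The Moyal algebra $\A$ is $S(\R^{2N})$ with complex conjugation
as involution and product
\begin{equation}
\label{star}
(f\star g)(x)\doteq\frac1{(\pi\theta)^{2N}}\iint
f(x+s)\,g(x+t)\,e^{-\frac{2i}{\theta}s\cdot\Theta t}\,ds\,dt,
\qquad
\Theta=\begin{pmatrix}0&-\II_N\\ \II_N&0\end{pmatrix}.
\end{equation}
It acts on $L^2(\R^{2N})$ by $\LL(f)\psi\doteq f\star\psi$, and we identify
$\bar\A$ with the norm closure of $\LL(\A)$. The spectral triple is given by
\cite{GGISV}
\[
\HH=L^2(\R^{2N})\otimes\CC^{2^N},\qquad \pi(f)=\LL(f)\otimes\II,\qquad
D=-i\,\partial_\mu\otimes\gamma^\mu ,
\]
where the selfadjoint matrices $\gamma^\mu$ satisfy
$\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2\delta^{\mu\nu}\II$ (for $N=1$, the
first two Pauli matrices). The matrix $\gamma(k)\doteq k_\mu\gamma^\mu$ has
square $\abs{k}^2\II$, hence norm $\abs{k}$. We keep the same symbol for its
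action on $\HH$.

In \eqref{star}, the integral over $s$ equals
$(2\pi)^{2N}\hat f(k)e^{ik\cdot x}$ with $k=\frac2\theta\Theta t$. Taking $k$ as
the remaining variable of integration, we find
\begin{equation}
\label{weyl}
\LL(f)=\int\hat f(k)\,W_k\,dk,\qquad
(W_k\psi)(x)\doteq e^{ik\cdot x}\,\psi\!\left(x-\tfrac\theta2\Theta k\right).
\end{equation}
The operator $W_k$ is the Moyal multiplication by the plane wave
$e^{ik\cdot x}$. Being a shift followed by a phase, it is unitary and strongly
continuous in $k$, with $W_0=\II$. Operator integrals are meant in the strong
sense. Since $\partial_\mu$ is a derivation of \eqref{star},
\begin{equation}
\label{commutator}
[D,\pi(f)]=-i\,\LL(\partial_\mu f)\otimes\gamma^\mu
=\int\hat f(k)\;W_k\otimes\gamma(k)\,dk .
\end{equation}

\subsection{States and translations}

We use the standard description of the states of $\A$. There is a unitary $V$
from $L^2(\R^{2N})$ onto $L^2(\R^N)\otimes L^2(\R^N)$ such that
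$V\bar\A V^*=\KK\otimes\II$, with $\KK$ the compact operators on $L^2(\R^N)$
\cite{GV,GGISV}. Every state of $\KK$ is given by a positive operator of trace
one \cite[\S2.6]{BR}. Diagonalizing this operator, one writes any
$\varphi\in\sa$ as
\begin{equation}
\label{normal}
\varphi(f)=\sum_j\lambda_j\,\langle\psi_j,\LL(f)\psi_j\rangle ,
\qquad \lambda_j\geq0,\quad\sum_j\lambda_j=1,
\end{equation}
for some unit vectors $\psi_j\in L^2(\R^{2N})$. This is used only in the next
lemma, and remark \ref{direct} shows how to do without it.

\begin{lem}
\label{lemchi}
For any $\varphi\in\sa$ there is a unique bounded continuous function
$\chi_\varphi$ on $\R^{2N}$ such that
\begin{equation}
\label{chi}
\varphi(f)=\int\hat f(k)\,\chi_\varphi(k)\,dk\qquad\forall f\in\A .
\end{equation}
Moreover $\chi_\varphi(0)=1$.
\end{lem}
\begin{preuve}
Put $\chi_\varphi(k)\doteq\sum_j\lambda_j\langle\psi_j,W_k\psi_j\rangle$. This
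uniformly convergent series of continuous functions is bounded by $1$ and equals
$1$ at $k=0$. Inserting \eqref{weyl} in \eqref{normal} gives \eqref{chi}.
Uniqueness holds because $\hat f$ is an arbitrary Schwartz function.
\end{preuve}

For $\kappa\in\R^{2N}$, let $(\alpha_\kappa f)(x)\doteq f(x+\kappa)$. By
\eqref{star}, $\LL(\alpha_\kappa f)$ is the conjugate of $\LL(f)$ by the unitary
$\psi\mapsto\psi(\cdot+\kappa)$. So the \emph{translate}
$\varphi_\kappa\doteq\varphi\circ\alpha_\kappa$ of a state is a state. By
\eqref{chi},
\begin{equation}
\label{translate}
\varphi_\kappa(f)=\int\hat f(k)\,e^{ik\cdot\kappa}\chi_\varphi(k)\,dk,
\qquad\text{that is}\qquad
\chi_{\varphi_\kappa}(k)=e^{ik\cdot\kappa}\chi_\varphi(k).
\end{equation}

\section{Spectral distance between translated states}
\label{secdistance}

Each of the two expressions of the commutator in \eqref{commutator} gives one
half of the theorem: the first one the upper bound, the second one the lower
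bound.

\subsection{Upper bound}

\begin{prop}
\label{upper}
Every $\varphi\in\sa$ and $\kappa\in\R^{2N}$ satisfy
$d_D(\varphi,\varphi_\kappa)\leq\abs{\kappa}$.
\end{prop}
\begin{preuve}
Let $L(f)\leq1$ and write $\partial_\kappa\doteq\kappa^\mu\partial_\mu$. By
\eqref{commutator} and the Clifford relations,\footnote{Extracting a directional
derivative from $[D,\pi(f)]$ by means of the Clifford relations is a familiar
device, cf.\ \cite[\S4]{Rieffel}.}
\begin{equation}
\label{clifford}
\gamma(\kappa)\,[D,\pi(f)]+[D,\pi(f)]\,\gamma(\kappa)=-2i\,\pi(\partial_\kappa f),
\end{equation}
so $\norm{\pi(\partial_\kappa f)}\leq\abs{\kappa}$. Differentiation under the
integral sign in \eqref{translate} gives
\begin{equation}
\label{derivative}
\frac{d}{dt}\,\varphi_{t\kappa}(f)=\varphi_{t\kappa}(\partial_\kappa f).
\end{equation}
As $\varphi_{t\kappa}$ is a state, this derivative has modulus at most
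$\abs{\kappa}$. Integrating over $[0,1]$ yields
$\abs{\varphi_\kappa(f)-\varphi(f)}\leq\abs{\kappa}$.
\end{preuve}

\subsection{Lower bound by wave packets}

\begin{prop}
\label{lower}
For any two states $\varphi,\tilde\varphi\in\sa$ and any $p\neq0$,
\begin{equation}
\label{fourier}
d_D(\varphi,\tilde\varphi)\geq
\frac{\abs{\chi_\varphi(p)-\chi_{\tilde\varphi}(p)}}{\abs{p}} .
\end{equation}
\end{prop}
\begin{preuve}
For $r>0$, let $\rho_r$ be a smooth probability density supported in the ball
$\abs{k-p}\leq r$, and define $f\in\A$ by $\hat f=\rho_r/(\abs{p}+r)$. Since
$\norm{W_k\otimes\gamma(k)}=\abs{k}$, the triangle inequality in
\eqref{commutator} gives
\[
L(f)\leq\int\frac{\abs{k}}{\abs{p}+r}\,\rho_r(k)\,dk\leq1 .
\]
Hence, by lemma \ref{lemchi},
\[
d_D(\varphi,\tilde\varphi)\geq\abs{\varphi(f)-\tilde\varphi(f)}
=\frac1{\abs{p}+r}\left|\int\rho_r(k)
\left(\chi_\varphi(k)-\chi_{\tilde\varphi}(k)\right)dk\,\right| .
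\]
Let $r\to0$ and use the continuity of $\chi_\varphi-\chi_{\tilde\varphi}$ at $p$.
\end{preuve}

\subsection{Main result}

\begin{thm}
\label{theomain}
For every state $\varphi$ of the Moyal algebra and every $\kappa\in\R^{2N}$,
\[
d_D(\varphi,\varphi_\kappa)=\abs{\kappa}.
\]
\end{thm}
\begin{preuve}
We may assume $\kappa\neq0$. Proposition \ref{lower} with $p=t\kappa$, $t>0$,
and \eqref{translate} give
\[
d_D(\varphi,\varphi_\kappa)\geq
\frac{\abs{e^{it\abs{\kappa}^2}-1}}{t\abs{\kappa}}\;\abs{\chi_\varphi(t\kappa)} .
\]
As $t\to0$, the first factor tends to $\abs{\kappa}$ and the second to
$\chi_\varphi(0)=1$. The opposite inequality is proposition \ref{upper}.
\end{preuve}

Since $\varphi_{\tilde\kappa}$ is the translate of $\varphi_\kappa$ by
$\tilde\kappa-\kappa$, each orbit of the translation group in $\sa$ is isometric
to Euclidean space. The coherent states form one such orbit, that of the ground
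state of the harmonic oscillator.

\subsection{Discussion on the optimal element}
\label{secopt}

The two limits $r\to0$ and $t\to0$ can be taken together. This produces an
explicit optimal element in the sense of \cite{MT}, namely a family in the
Lipschitz ball along which the supremum \eqref{distance} is approached. Let
$\kappa\neq0$ and $u\doteq\kappa/\abs{\kappa}$. Choose $w\in\A$ such that
$\hat w$ is an even probability density supported in the unit ball. Then $w$ is
real and $w(0)=1$. For $\epsilon>0$, the function
\[
g_\epsilon(x)\doteq\frac{e^{i\epsilon u\cdot x}}{\epsilon+\epsilon^2}\;w(\epsilon^2x)
\]
is a wave packet as in the proof of proposition \ref{lower}, with
$p=\epsilon u$ and $r=\epsilon^2$, so $L(g_\epsilon)\leq1$. By \eqref{translate}
and dominated convergence,
\[
\varphi_\kappa(g_\epsilon)-\varphi(g_\epsilon)=\int\hat w(q)\,
\frac{e^{i(\epsilon u+\epsilon^2q)\cdot\kappa}-1}{\epsilon+\epsilon^2}\,
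\chi_\varphi(\epsilon u+\epsilon^2q)\,dq
\;\xrightarrow[\epsilon\to0]{}\;i\abs{\kappa}.
\]
States commute with complex conjugation and $L(\bar f)=L(f)$. Therefore the
imaginary part of $g_\epsilon$,
\begin{equation}
\label{optimal}
h_\epsilon(x)\doteq\frac{\sin(\epsilon\,u\cdot x)}{\epsilon+\epsilon^2}\;w(\epsilon^2x),
\end{equation}
satisfies
\begin{equation}
\label{optimalprop}
L(h_\epsilon)\leq1,\qquad
\lim_{\epsilon\to0}\left(\varphi_\kappa(h_\epsilon)-\varphi(h_\epsilon)\right)
=\abs{\kappa}.
\end{equation}

The family \eqref{optimal} depends neither on $\varphi$ nor on $\theta$. It
converges pointwise to $u\cdot x$, the same linear function that is regularized
in \cite{MT}. The gain comes from cutting off in the Fourier variable, where
$\theta$ enters only through the unitaries $W_k$ and thus drops out of the norm
estimate. One also sees why no moment condition is needed. The expectation value
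of $u\cdot x$ would be a derivative of $\chi_\varphi$ at $0$, which may not
exist. In the product $(e^{ip\cdot\kappa}-1)\chi_\varphi(p)$, only the first
factor has to be differentiated.

\begin{rem}
\label{direct}
\upshape
Lemma \ref{lemchi} can be proved without knowing that $\bar\A\simeq\KK$. Extend
$\varphi$ to a state $\Phi$ on all bounded operators on $L^2(\R^{2N})$ and put
$\chi_\varphi(k)\doteq\Phi(W_k)$. Pick $0\leq e_n\leq\II$ in $\bar\A$ with
$\varphi(e_n)\to1$. By Cauchy-Schwarz,
$\abs{\Phi(b)-\Phi(be_n)}\leq\norm{b}\sqrt{1-\varphi(e_n)}$ for every bounded
$b$. The map $k\mapsto W_k\LL(g)=\LL(W_kg)$ is norm continuous for $g\in\A$,
because $k\mapsto W_kg$ is continuous in $S(\R^{2N})$ and
$\norm{\LL(f)}\leq\int\abs{\hat f}$. By density, $k\mapsto W_ke_n$ is norm
continuous too. So the functions $\chi_n(k)\doteq\Phi(W_ke_n)$ are continuous,
satisfy $\Phi(\LL(f)e_n)=\int\hat f\chi_n$, and converge uniformly to
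$\chi_\varphi$. Letting $n\to\infty$ gives the lemma.
\end{rem}

\section{Pythagoras equality}
\label{secpyth}

\subsection{The double Moyal plane}

Let $\A^+=\A\oplus\CC{\bf 1}$ be the minimal unitization, with
$\pi({\bf 1})=\II$, $\partial_\mu{\bf 1}=0$, and states extended by
$\varphi({\bf 1})=1$. Formulas \eqref{clifford} and \eqref{derivative} remain
true on $\A^+$. Let $\Gamma$ be the chirality, a selfadjoint unitary matrix
anticommuting with the $\gamma^\mu$, and fix a complex number $\Lambda\neq0$.
The double Moyal plane of \cite{MT} is the algebra of pairs $a=(f,g)$ of
elements of $\A^+$, acting on $\HH\oplus\HH$ by
$\pi'(a)=\pi(f)\oplus\pi(g)$, with
\begin{equation}
\label{double}
D'\doteq\begin{pmatrix}D&\Lambda\Gamma\\ \bar\Lambda\Gamma&D\end{pmatrix},
\qquad
[D',\pi'(a)]=\begin{pmatrix}[D,\pi(f)]&\Lambda\Gamma\,\pi(g-f)\\
-\bar\Lambda\Gamma\,\pi(g-f)&[D,\pi(g)]\end{pmatrix}.
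\end{equation}
The distance $d_{D'}$ is defined as in \eqref{distance}. Each $\varphi\in\sa$
gives one state on each sheet, $\varphi^1(a)\doteq\varphi(f)$ and
$\varphi^2(a)\doteq\varphi(g)$.

\subsection{Distance between the two sheets}

The interpolating path and the shape of the test elements below are those of
\cite[\S5]{MT}; see \cite{DM13,DAndrea} for more general products. Both
inequalities follow from a single norm estimate.

\begin{lem}
\label{lemE}
If $X=-X^*$ is a bounded operator on $\HH$ that anticommutes with $\Gamma$, then
\[
E(X)\doteq\begin{pmatrix}X&\bar\Lambda^{-1}\Gamma\\ -\Lambda^{-1}\Gamma&X\end{pmatrix}
\qquad\text{satisfies}\qquad
\norm{E(X)}^2\leq\norm{X}^2+\abs{\Lambda}^{-2}.
\]
\end{lem}
\begin{preuve}
The operator $E(X)^*E(X)=-E(X)^2$ is block diagonal, and both blocks equal
$X^*X+\abs{\Lambda}^{-2}\II$.
\end{preuve}

\begin{thm}
For every $\varphi\in\sa$ and $\kappa\in\R^{2N}$,
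\[
d_{D'}^2(\varphi^1,\varphi_\kappa^2)
=d_{D'}^2(\varphi^1,\varphi_\kappa^1)+d_{D'}^2(\varphi_\kappa^1,\varphi_\kappa^2)
=\abs{\kappa}^2+\abs{\Lambda}^{-2}.
\]
\end{thm}
\begin{preuve}
Put $R\doteq\sqrt{\abs{\kappa}^2+\abs{\Lambda}^{-2}}$.

i) Let $a=(f,g)$ be such that $C\doteq[D',\pi'(a)]$ has norm at most $1$. By
lemma \ref{lemE}, $E\doteq E(-i\gamma(\kappa))$ has norm at most $R$. By
\eqref{double} and \eqref{clifford}, the diagonal blocks of $-\frac12(EC+CE)$
are $\pi(b_1)$ and $\pi(b_2)$, where
\[
b_1\doteq\partial_\kappa f+g-f,\qquad b_2\doteq\partial_\kappa g+g-f .
\]
Both therefore have norm at most $R$. By \eqref{derivative},
\[
\frac d{dt}\,\varphi_{t\kappa}\big((1-t)f+tg\big)
=(1-t)\,\varphi_{t\kappa}(b_1)+t\,\varphi_{t\kappa}(b_2).
\]
Integration over $[0,1]$ gives $\abs{\varphi_\kappa(g)-\varphi(f)}\leq R$. So
$d_{D'}(\varphi^1,\varphi_\kappa^2)\leq R$.

ii) With $h_\epsilon$ as in \eqref{optimal} (or $h_\epsilon=0$ if $\kappa=0$), let
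\[
a_\epsilon\doteq R^{-1}\left(\abs{\kappa}h_\epsilon,\;
\abs{\kappa}h_\epsilon+\abs{\Lambda}^{-2}{\bf 1}\right),
\quad\text{so that}\quad
[D',\pi'(a_\epsilon)]=R^{-1}E\big(\abs{\kappa}\,[D,\pi(h_\epsilon)]\big).
\]
Since $h_\epsilon$ is real, lemma \ref{lemE} applies, and this commutator has
norm at most $1$. By \eqref{optimalprop},
$\varphi_\kappa^2(a_\epsilon)-\varphi^1(a_\epsilon)$ tends to
$R^{-1}(\abs{\kappa}^2+\abs{\Lambda}^{-2})=R$. Hence
$d_{D'}(\varphi^1,\varphi_\kappa^2)=R$.

iii) This result, applied to the state $\varphi_\kappa$ and the zero
translation, reads $d_{D'}(\varphi_\kappa^1,\varphi_\kappa^2)=\abs{\Lambda}^{-1}$.
Finally, \eqref{double} shows that $\norm{[D',\pi'(f,g)]}\geq L(f)$, with
equality when $g=f$. Adding a multiple of ${\bf 1}$ to $f$ changes neither
$L(f)$ nor $\varphi_\kappa(f)-\varphi(f)$. Thus
$d_{D'}(\varphi^1,\varphi_\kappa^1)=d_D(\varphi,\varphi_\kappa)$, which is
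$\abs{\kappa}$ by theorem \ref{theomain}.
\end{preuve}

\section{Conclusion}

The translation theorem of Martinetti and Tomassini rests on two elementary
facts. The Lipschitz norm dominates each directional derivative, and this gives
the upper bound. The characteristic function of a state is continuous at the
origin, so that long plane waves detect the whole translation, and this gives
the lower bound. Neither fact is sensitive to the deformation parameter or to
the dimension. Inequality \eqref{fourier} holds for arbitrary pairs of states,
and so also bounds the spectral distance from below between states that are not
translates of each other.

\end{document}
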